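# Mixed equilibria in Boolean games: a classification by goals and players

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Ianovski showed that it is NEXP-complete to decide whether a two-player Boolean game has a mixed equilibrium meeting given payoff thresholds. That theorem allows arbitrary goal formulae, and for more than two players it gives only a lower bound.

We determine the complexity of this problem for every fixed number $k\ge2$ of players and every finite constraint language from which the goals may be built. With two players the problem is in P, NP-complete, PSPACE-complete or NEXP-complete. The last case already includes 2CNF goals, for which it is NEXP-hard to decide whether some equilibrium gives both players a positive payoff. With three or more players the problem is in P for four degenerate kinds of language, and is otherwise complete for succ-∃ℝ, the analogue of NEXP over the reals. Hardness holds even when every goal is a conjunction of literals and biconditionals $p\leftrightarrow q$. In particular, the unrestricted problem is succ-∃ℝ-complete for three or more players.

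# 1 INTRODUCTION

*The game's afoot.*

— Shakespeare, Henry V

In a Boolean game each player sets some propositional variables and hopes to satisfy a formula that also depends on the variables of the others [14]. A short formula can describe an exponentially large game, so questions about mixed equilibria are expensive. The main theorem of Ianovski's thesis [15, Theorem 4.2.1] is that ∃GuaranteeNash, which asks for an equilibrium meeting a payoff constraint, is NEXP-complete for two players.

Two questions remain. The first is the exact complexity with more players. The second, raised in Section 7.1 of the thesis, is which fragments of logic make such problems tractable. We answer both, for all fragments of the kind that Schaefer classified for satisfiability [21].

### 1.0.1 *Contribution*

Let the goals be conjunctions of constraints from a finite set $\Gamma$ of Boolean relations. The properties of $\Gamma$ named below are explained in Definition 2.1.2.

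For two players, the first applicable item gives the complexity of ∃GuaranteeNash (Theorem 5.2.1):

- It is in P if $\Gamma$ is 0-valid, 1-valid or affine, or if $\Gamma$ is near-unanimous and either Horn or dual Horn.
- It is NP-complete if $\Gamma$ is Horn or dual Horn.
- It is PSPACE-complete if $\Gamma$ is rectangular.
- It is NEXP-complete in every other case.

For any fixed number $k\ge3$ of players there are two cases (Theorem 6.3.1):

- It is in P if $\Gamma$ is 0-valid, 1-valid, negative or positive.
- It is succ-∃ℝ-complete in every other case.

## 1.1 THE STRUCTURE OF THE WORK

Chapter 2 gives definitions and background, and Chapter 3 shows how to translate goals between languages. Chapter 4 proves NEXP-hardness for two players with 2CNF goals. Chapter 5 completes the two-player classification. Chapter 6 treats three or more players, and does not depend on Chapters 4 and 5. Chapter 7 concludes.

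# 2 PRELIMINARIES

## 2.1 FRAMEWORK

**Definition 2.1.1.** A $k$-player *Boolean game* consists of disjoint sets of variables $\Phi_1,\dots,\Phi_k$ and *goals* $\gamma_1,\dots,\gamma_k$ over their union. A pure strategy of Player $i$ is an assignment to $\Phi_i$, and a mixed strategy is a distribution over these. The players randomise independently, and the payoff $u_i$ is the probability that $\gamma_i$ holds.

A profile is an *equilibrium* if every pure strategy in every support is a best response. An equilibrium is *positive* if every $u_i>0$. ■

A *language* $\Gamma$ is a finite set of non-empty Boolean relations. A *$\Gamma$-formula* is a conjunction of constraints $R(p_1,\dots,p_r)$, where $R\in\Gamma$ and the $p_j$ are variables, not necessarily distinct.

| ∃GuaranteeNash$_k(\Gamma)$ | |
|---|---|
| Input: | A $k$-player Boolean game whose goals are $\Gamma$-formulae, and rationals $v_1,\dots,v_k\in[0,1]$ in binary. |
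| Output: | YES if some equilibrium has $u_i\ge v_i$ for every $i$, NO otherwise. |

**Definition 2.1.2.** Operations act on tuples coordinatewise. A language is:

- *0-valid* (*1-valid*) if each relation contains the all-0 (all-1) tuple;
- *Horn*, *dual Horn*, *affine* or *bijunctive* if each relation is closed under $\wedge$, under $\vee$, under $a\oplus b\oplus c$ or under ternary majority, respectively;
- *negative* if each relation is a conjunction of positive unit clauses and clauses with only negative literals, and *positive* in the dual case;
- *near-unanimous* if all its relations are closed under one operation, of some arity $d\ge3$, that returns $\beta$ whenever at least $d-1$ arguments equal $\beta$;
- *rectangular* if, for each relation $R$ and tuples $e,e'$ with $e\wedge e'=0$, the conditions $a,\ a\oplus e,\ a\oplus e'\in R$ imply $a\oplus e\oplus e'\in R$. ■

Affine languages are rectangular. Negative languages are Horn. They are also near-unanimous: if all arities are at most $r$, where $r\ge2$, use the operation "at least $r$ of the $r+1$ arguments are 1". The dual statements hold for positive languages.

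The class succ-∃ℝ consists of the problems reducible to the existential theory of the reals when the sentence is described by a circuit [24]. It lies between NEXP and EXPSPACE, and equals nondeterministic exponential time on the real RAM [8]. All our reductions are polynomial-time and many-one.

**Fact 2.1.3.** *With arbitrary goals, ∃GuaranteeNash is in* NEXP *for two players and in* succ-∃ℝ *for any number of players.*

*Proof.* The first claim is [15, Proposition 3.3.4]. For the second, a real RAM guesses the exponentially many strategy weights and checks the equilibrium and payoff inequalities. Q.E.D.

## 2.2 THE WORK OF OTHERS

The closest results are those of [15], published in journal form by Ianovski and Ong [16, 17]. Schoenebeck and Vadhan [22] had proved NEXP-completeness for two-player circuit games. Restricted goals were studied for pure equilibria by Bonzon et al. [10] and by Dunne and Wooldridge [12].

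For three-player games in normal form, the payoff problem is ∃ℝ-complete [13]. Such hardness results extend to zero-sum games [6] and to win-lose games [7]. There are also general theorems that lift hardness to instances described by circuits [19] or formulae [23]. These do not confine the describing formula to a fragment such as 2CNF, which is our main difficulty.

Several ingredients are borrowed:

- The connection between cycles and equilibria of win-lose games appears in [3, 11].
- Abbott, Kane and Valiant [1] generate powers of two inside win-lose games.
- Forcing strategies into a support along a cycle is familiar from generalised Matching Pennies; see [5] for a recent use.
- The replacement of multiplication by inversion is taken from Abrahamsen, Adamaszek and Miltzow [2].
- Allender et al. [4] studied which languages express equality.
- Rectangularity is closure under the partial Maltsev operation, which Lagerkvist and Wahlström [18] used in kernelisation.

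# 3 AUXILIARY RESULTS

## 3.1 WHAT A LANGUAGE CAN SAY

We say that $\Gamma$ *defines* a relation if that relation is obtained by existentially quantifying some variables of a $\Gamma$-formula in which the constants 0 and 1 are also allowed as arguments. Equality is not provided for free, since variables of different players cannot be identified.

**Lemma 3.1.1** (compare [4])**.** *If $\Gamma$ is neither negative nor positive, it defines $p\leftrightarrow q$.*

*Proof.* Take $R\in\Gamma$ that is not negative. After deleting the coordinates that are identically 1, it is not downward closed. So there are a tuple $a\in R$ and a coordinate $i$, not identically 1, such that changing $a_i$ from 1 to 0 gives a tuple $a'\notin R$.

Choose a minimal set $I$ of coordinates on which $a'$ agrees with no tuple of $R$. Then $I$ contains $i$ and some other coordinate $j$. Fix the rest of $I$ as in $a'$, and quantify the coordinates outside $I$. The resulting binary relation $Q$ omits $(0,a_j)$ and contains $(1,a_j)$. By minimality it also contains $(0,1-a_j)$.

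If $a_j=1$, then $Q(p,q)\wedge Q(q,p)$ is equality. Otherwise $Q$ contains 01 and 10, but not 00. Dually, a relation that is not positive yields either equality or a relation containing 01 and 10, but not 11. In the remaining case the conjunction of the two relations is $\ne$, and composing $\neq$ with itself gives equality. Q.E.D.

We use the following standard consequences of Post's lattice [9, 21].

**Fact 3.1.2.** *Suppose that the finite language $\Gamma$ defines equality.*

1. *If $\Gamma$ is not Horn, dual Horn or affine, it defines every 2CNF relation. If in addition it is not bijunctive, it defines every relation.*
2. *If $\Gamma$ is Horn and not near-unanimous, it defines every Horn relation. The dual statement also holds.*

For the second item, the idempotent clones that contain $\wedge$ but no near-unanimity operation are $\mathrm E_2$, $\mathrm S_{10}$ and $\mathrm S_{12}$. The last two are not the polymorphism clone of any finite language.

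**Lemma 3.1.3.** *A rectangular bijunctive language is affine.*

*Proof.* Let $a,b,c\in R$ have majority $m\in R$. The tuples $a\oplus m$, $b\oplus m$ and $c\oplus m$ have pairwise disjoint supports. Applying rectangularity twice, we may add all three to $m$. This gives $a\oplus b\oplus c\in R$. Q.E.D.

## 3.2 TRANSLATING GOALS

Call a conjunct of $\gamma_i$ *local* if it mentions only variables in $\Phi_i$, or has the form $p\leftrightarrow q$ with $p\in\Phi_i$.

**Lemma 3.2.1.** *Replace a local conjunct of $\gamma_i$ by a definition of it, and give the quantified variables, taken fresh, to Player $i$. The set of equilibrium payoff vectors does not change.*

*Proof.* Player $i$ can choose values for the new variables, as a function of his old ones, that satisfy the definition whenever the conjunct holds. For $p\leftrightarrow q$ he takes the witness for the case $q=p$. This choice reproduces his old payoff against every profile, and no other choice does better. The new variables occur in no other goal. Hence equilibria extend and project with unchanged payoffs. Q.E.D.

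To remove constants, take every $R\in\Gamma$ and every $a\in R$, and apply $R$ to the tuple obtained from $a$ by writing the variable $f$ for 0 and the variable $t$ for 1. Let $\kappa(f,t)$ be the conjunction of these constraints. Then $\kappa(0,1)$ holds. If $\Gamma$ is neither 0-valid nor 1-valid, $\kappa(0,0)$ and $\kappa(1,1)$ fail. Finally, $\kappa(1,0)$ holds just if every relation of $\Gamma$ is closed under complementing all coordinates.

**Lemma 3.2.2.** *Suppose $\Gamma$ is neither 0-valid nor 1-valid. Instances with positive thresholds whose goals are $\Gamma$-formulae with constants reduce to ∃GuaranteeNash$_k(\Gamma)$.*

*Proof.* Give Player $i$ new variables $f_i,t_i$, and use them in place of the constants in $\gamma_i$. Add $K=\bigwedge_{j,l}\kappa(f_j,t_l)$ to every goal. An old equilibrium extends by setting each $(f_i,t_i)=(0,1)$, since a unilateral change of these values falsifies $K$.

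Conversely, take a positive equilibrium of the new game. Then $K$ holds with positive probability. Its models have all pairs equal to $(0,1)$, or all equal to $(1,0)$. The second kind exists only when complementing all variables is a symmetry of the game. We may therefore assume that each Player $j$ plays $(0,1)$ with some probability $\theta_j>0$.

Condition each player's strategy on this event. The payoff of every strategy of Player $i$ that plays $(0,1)$ is divided by the same number $\prod_{j\ne i}\theta_j\le1$. We obtain an equilibrium of the old game with payoffs at least as large. Q.E.D.

# 4 TWO LITERALS ARE ENOUGH

*Can two walk together, except they be agreed?*

— Amos 3:3

A 2CNF goal cannot force a player to evaluate a circuit correctly. We shall instead reward the player for each correct gate, using the opponent's mixed strategy to supply the rewards.

## 4.1 A CANONICAL PROBLEM

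Succinct 3-Colouring asks whether a graph on $\{0,1\}^n$, with adjacency given by a circuit, is 3-colourable. It is NEXP-complete [19]. Put $N=2^n\ge2$.

A *filter* for length $m$ is a set $F\subseteq\{1,\dots,m\}\times\{0,1\}$. A string $z\in\{0,1,*\}^m$ *passes* $F$ if $(l,z_l)\in F$ whenever $z_l\ne*$. For a distribution $\mu$ on such strings, write $\mu(F)$ for the probability of passing. A *test* is a pair $(F,b)$ with a dyadic bound $b\in[0,1)$. It is *satisfied* if $\mu(F)\le b$, and *tight* if $\mu(F)=b$.

The *star test* for position $l$ has bound 0, and its filter omits just $(l,0)$ and $(l,1)$. If all star tests are satisfied, $\mu$ is supported on $\{0,1\}^m$. On such strings, any subcube can be expressed by a filter.

The first family of tests concerns strings $(x_1,x_2,c_1,c_2)$ of length $m_1=2n+4$, which name two vertices and two colours. Such a string is *illegal* if some $c_e$ is not one of the three colour codes, or $x_1=x_2$ and $c_1\ne c_2$, or $x_1,x_2$ are adjacent and $c_1=c_2$. The family consists of:

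1. the star tests;
2. each illegal string, with bound 0;
3. each subcube fixing $(x_1,x_2)$, with bound $1/N^2$;
4. for each $e\in\{1,2\}$, $x$ and $c$, the subcube $x_e=x,\ c_e=c$, with bound $1/N$.

Index these tests by strings of length $m_2=O(n)$. The first bit is 1 just for tests of type 4, in which case the following bits give $e,x,c$ and any others are ignored. Unused indices repeat a star test.

The second family concerns strings of length $m_2$. It consists of the star tests, the subcube "first bit 0" with bound 0, and each subcube fixing $(e,x)$ with bound $1/(2N)$.

**Lemma 4.1.1.** *The graph is 3-colourable if and only if there are distributions $\mu_1,\mu_2$, satisfying the first and second families respectively, such that every string in the support of $\mu_2$ indexes a test that is tight for $\mu_1$.*

*Proof.* Given a colouring $\chi$, let $\mu_1$ be uniform on the strings $(x_1,x_2,\chi(x_1),\chi(x_2))$. Let $\mu_2$ be uniform on a set containing one index for each test $(e,x,\chi(x))$.

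Conversely, the bounds force $(x_1,x_2)$ to be uniform under $\mu_1$, and $(e,x)$ to be uniform under $\mu_2$. So for each $(e,x)$ some test $(e,x,\chi_e(x))$ is tight. Under $\mu_1$, the event $x_e=x$ then implies $c_e=\chi_e(x)$. Hence every string $(x_1,x_2,\chi_1(x_1),\chi_2(x_2))$ is legal, and $\chi_1=\chi_2$ is a proper colouring. Q.E.D.

Let $T_i$ be a polynomial-size circuit that maps the index of a test $(F,b)$ in family $i$ to the characteristic vector of $F$ and the binary digits of $b$. Its gates have at most two inputs, and its outputs are distinct gates. An arbitrary assignment $\xi$ to its *wires*, meaning its inputs and gates, displays a filter $F_\xi$, whether or not $\xi$ is a correct computation.

## 4.2 WEIGHTS FROM CLIQUES

A *token* $t$ is a satisfiable conjunction of literals over the wires, together with a weight $\lambda(t)\in\{1/2,1/4,\dots\}$.

**Lemma 4.2.1.** *For each $T_i$ we can compute in polynomial time a list of tokens and a number $\varepsilon_i\in\{1/2,1/4,\dots\}$ with the following property. Put*

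$$W_i(\xi,\mu)=\sum_{t:\ \xi\models t}\lambda(t)+\varepsilon_i\,\mu(F_\xi).$$

*If $\xi$ is a correct computation of the test $(F,b)$, then $W_i(\xi,\mu)=1+\varepsilon_i(\mu(F)-b)$. If $\xi$ is incorrect, then $W_i(\xi,\mu)<1$.*

*Proof.* Let the circuit have $g$ gates, and write $b=\sum_{l=1}^D b_l2^{-l}$. Let $\varepsilon=\varepsilon_i$ be the largest power of two not exceeding $1/(2g+2)$. Introduce:

- for each row of each gate's truth table, a token of weight $2\varepsilon$ asserting that row;
- for each $l$, a token $\neg b_l$ of weight $2^{-l}\varepsilon$;
- tokens with empty conjunction and total weight $1-\varepsilon(2g+1-2^{-D})$, one for each non-zero binary digit of this number.

A correct gate contributes $2\varepsilon$, and an incorrect gate contributes nothing. So the tokens contribute $1-\varepsilon b$ if $\xi$ is correct, and at most $1-2\varepsilon$ otherwise. Q.E.D.

A *frame* is a graph whose vertices are partitioned into cliques called *layers*. A *load* is a non-negative weighting of the vertices in which every layer has weight 1 and every clique has weight at most 1.

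**Lemma 4.2.2.** *For $r\ge1$ we can construct, in time polynomial in $r$, a frame with exactly one load, in which a distinguished vertex of a two-element layer has weight $2^{-r}$.*

*Proof.* Consider the equations $z_0=1$, $z_l+c_l=1$ for $0\le l\le r$, and

$$z_{l+1}+z'_{l+1}+c_l=1,\qquad z'_{l+1}+c_{l+1}=1\qquad(0\le l<r).$$

Their only solution has $z_l=z'_l=2^{-l}$ and $c_l=1-2^{-l}$.

For each unknown $y$ create a layer $\{y,\bar y\}$. For each equation $e$, viewed as a set of unknowns, create a layer $\{a_{e,y}:y\in e\}$ and, for each $y\in e$, a layer $\{b_{e,y},\bar b_{e,y}\}$. Join $a_{e,y}$ to $\bar y$, join $y$ to $\bar b_{e,y}$, and make $\{b_{e,y}:y\in e\}$ a clique.

In a load we have $a_{e,y}\le y\le b_{e,y}$, while $\sum_y a_{e,y}=1\ge\sum_y b_{e,y}$. All these inequalities are therefore equalities, and the load comes from the unique solution.

Conversely, that solution gives a load. No triangle contains a vertex $y$, $\bar y$ or $\bar b_{e,y}$, so every clique lies in one of the layers, edges or cliques just listed. Distinguish $z_r$. Q.E.D.

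## 4.3 A PAYOFF-CONSTRAINED EQUILIBRIUM

**Theorem 4.3.1.** *From a succinct graph we can construct in polynomial time a two-player Boolean game with 2CNF goals, and a polynomially bounded integer $q$, such that:*

1. *if the graph is 3-colourable, some equilibrium pays both players $1/(2q)$;*
2. *otherwise, the game has no positive equilibrium.*

*Proof.* Throughout, $j$ denotes the opponent of Player $i$.

*The graphs.* The *modules* of Player $i$ are the tokens of $T_i$ and one further object $M_i$, of weight $\varepsilon_i$. For each module take a separate frame from Lemma 4.2.2 whose distinguished vertex has the module's weight, and identify the module with that vertex. Form $H_i$ by joining the modules pairwise and adding isolated vertices, each a layer of its own, as padding.

Let $\lambda$ be the union of the loads, with weight 1 on the padding. Call a clique *plain* if it contains at most one module. A plain clique lies within one frame or is a padding vertex, so its $\lambda$-weight is at most 1. Every other clique consists of modules only.

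With enough padding, we can arrange the layers in a cyclic sequence $L_1,\dots,L_{4q}$ such that:

- the odd layers are those of $H_1$, and the even layers are those of $H_2$;
- the frame layers of $H_1$ have indices $\equiv1\pmod4$, and those of $H_2$ have indices $\equiv0\pmod 4$;
- all frame layers of $H_1$ precede all frame layers of $H_2$;
- $L_{4q}=\{M_2,\bar M_2\}$ is the layer of $M_2$.

A vertex in $L_h$ has *side* 0 if $h\equiv1,2\pmod4$, and side 1 otherwise. Its *target* is $L_{h+1}$, with one exception: the target of $M_2$ is the set of modules of $H_1$. Thus a vertex of $H_1$ targets vertices of the same side, and a vertex of $H_2$ targets vertices of the opposite side.

*The game.* Player $i$ controls:

- $\mathit{Tag}^i_w$ for each vertex $w$ of $H_i$;
- $\mathit{Data}^i_{l,\beta}$ for $l\le m_i$ and $\beta\in\{0,1\}$;
- $\mathit{Accept}^i_w$ for each vertex $w$ of $H_j$;
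- $\mathit{Coin}^i$, $\mathit{Call}^i_0$ and $\mathit{Call}^i_1$;
- one variable for each wire of $T_j$, together forming an assignment $\xi^i$.

The goal $\gamma_i$ is the conjunction of seven conditions, each a conjunction of clauses with at most two literals. The first five concern only Player $i$'s variables.

1. At most one tag is true, and $\mathit{Tag}^i_w$ implies that $\mathit{Coin}^i$ equals the side of $w$.
2. $\mathit{Data}^i_{l,0}$ and $\mathit{Data}^i_{l,1}$ are not both true, and each implies $\mathit{Tag}^i_{M_i}$. The data thus describe a string in $\{0,1,*\}^{m_i}$.
3. No two distinct non-adjacent vertices are accepted. Accepting a token implies each of its literals in $\xi^i$.
4. $\mathit{Tag}^i_w\to\neg\mathit{Accept}^i_{w'}$ whenever $w'$ is outside the target of $w$.
5. For Player Two only, $\mathit{Data}^2_{l,\beta}$ implies that input $l$ of $\xi^2$ equals $\beta$.

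The other two involve the opponent.

6. For all $w,l,\beta$:
$$\mathit{Tag}^j_w\to\mathit{Accept}^i_w,\qquad \mathit{Data}^j_{l,\beta}\to\big((l,\beta)\in F_{\xi^i}\big),\qquad(\mathit{Coin}^j=\beta)\to\mathit{Call}^i_\beta.$$
7. The opponent is *honest*. Player One is honest if $\mathit{Call}^1_\beta\to(\mathit{Coin}^1=\beta)$ for both $\beta$. Player Two is honest if $\mathit{Call}^2_\beta\to(\mathit{Coin}^2\ne\beta)$ for both $\beta$.

A player's own goal does not require that player to be honest.

To *cover* a plain clique is to accept exactly its vertices, with $\xi^i$ chosen as follows. If the clique contains a token, $\xi^i$ satisfies that token. If it contains $M_j$, then $F_{\xi^i}$ is the full filter.

*From a colouring to an equilibrium.* Take $\mu_1,\mu_2$ from Lemma 4.1.1. Player $i$ chooses the tag $w$ with probability $\lambda(w)/(2q)$, sets the coin to its side, and makes the one honest call. With tag $M_i$ the data are drawn from $\mu_i$. With any other tag all data variables are false.

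For $w\ne M_2$, the player covers the target of $w$. With tag $M_2$ and data $z$, Player Two plays the correct computation of $T_1$ on $z$, and accepts $M_1$ and every token that this computation satisfies.

Each of these strategies earns $1/(2q)$. For $w\ne M_2$ this is because the target has weight 1. For $M_2$ it follows from tightness and Lemma 4.2.1.

A deviation with non-zero payoff accepts a clique. If the clique is plain, the deviation earns at most $1/(2q)$. Otherwise it earns at most $W_j(\xi^i,\mu_j)/(2q)\le1/(2q)$. The profile is therefore an equilibrium.

*From a positive equilibrium to a colouring.* In a positive equilibrium, every strategy in a support satisfies conditions 1–5. For a vertex $w$ of $H_j$ put

$$\omega(w)=\Pr[\text{Player }j\text{ is honest and has tag }w]\,/\,u_i.$$

Step 1: *every honest strategy in a support has a tag.* Every strategy in a support wins against some honest strategy in the opponent's support. An honest strategy of Player One wins only against the same coin, and one of Player Two only against the opposite coin. Following these wins shows that both supports contain honest strategies with each coin value.

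Suppose Player $j$ uses an honest untagged strategy with coin $\beta$. Its data variables are all false. Player $i$ uses some strategy in which $\mathit{Call}^i_\beta$ is false. Making this variable true preserves every win and adds a win against the untagged strategy. This is a profitable deviation, a contradiction.

Step 2: *every plain clique has $\omega$-weight at most 1.* Player $i$ can play no tag and no data, make both calls, and cover a plain clique of $H_j$. This earns $u_i$ times the weight of the clique.

Step 3: *$\omega=\lambda$.* Suppose $w$ is a vertex of $H_i$ with $\omega(w)>0$. A strategy with tag $w$ earns $u_i$. By Step 1 and condition 4, it wins only against honest strategies with tags in the target of $w$. So the target has weight at least 1. If the target is a layer, its weight is exactly 1 by Step 2.

Consequently, if $L_h$ has positive weight and $h<4q$, then all of $L_{h+1},\dots,L_{4q}$ have weight 1. Some vertex has positive weight, so $M_2$ or $\bar M_2$ does.

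If $M_2$ has positive weight, so does some module of $H_1$. All frame layers of $H_2$ then have weight 1. By Lemma 4.2.2, $\omega(\bar M_2)=1-\varepsilon_2>0$.

Thus $\bar M_2$ has positive weight in either case. Its target is $L_1$, so every layer has weight 1. Uniqueness of the loads gives $\omega=\lambda$.

Step 4: *the tests.* Let $\mu_j$ be the distribution of Player $j$'s data, conditional on honesty and the tag $M_j$. Player $i$ can play no tag and no data, make both calls, choose any correct computation $\xi$ of $T_j$, and accept $M_j$ and all satisfied tokens. This earns $u_iW_j(\xi,\mu_j)$. By Lemma 4.2.1, $\mu_j$ satisfies all its tests.

Finally, let $z$ be in the support of $\mu_2$, so that $z$ has no stars. Player Two uses a strategy with tag $M_2$ and data $z$. By condition 5, its wire assignment $\xi$ has input $z$. The strategy accepts only modules and earns $u_2$, so $W_1(\xi,\mu_1)\ge1$. Hence $\xi$ is correct and test $z$ is tight. Lemma 4.1.1 now supplies a colouring. Q.E.D.

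# 5 TWO-PLAYER GAMES

*The wheel is come full circle.*

— Shakespeare, King Lear

## 5.1 CYCLES AND WALKOVERS

A *walkover* for a player is a pure strategy under which that player's goal is satisfiable and the opponent's goal is not.

**Lemma 5.1.1.** *Suppose $(v_1,v_2)\ne(0,0)$. Some equilibrium meets these thresholds if and only if a positive equilibrium meets them, or one player has threshold 0 and the other has a walkover.*

*Proof.* In an equilibrium with $u_i>0=u_j$, every strategy in Player $i$'s support is a walkover. Conversely, a walkover for Player $i$ and a reply satisfying $\gamma_i$ form an equilibrium with $u_i=1$. Q.E.D.

The *digraph* of a game has the pure strategies as vertices, with an arc from each strategy to every opposing strategy against which it satisfies its owner's goal. The supports of a positive equilibrium induce a subgraph without sinks, so they contain a cycle.

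**Lemma 5.1.2.** *Suppose any two out-neighbourhoods are equal or disjoint, and the shortest cycle has length $2\ell$. Then some equilibrium pays $(1/\ell,1/\ell)$, and no positive equilibrium pays either player more than $1/\ell$.*

*Proof.* A shortest cycle has no chord, so each of its vertices has exactly one out-neighbour on it. Any vertex with an arc into the cycle has the same out-neighbourhood as some vertex of the cycle. Uniform play on the cycle is therefore an equilibrium paying $(1/\ell,1/\ell)$.

Given a positive equilibrium, take a shortest cycle within its supports, of length $2\ell'\ge2\ell$. This cycle also has no chord. So Player $i$'s $\ell'$ vertices on it have distinct, hence disjoint, out-neighbourhoods. Each of these has probability $u_i$, which gives $u_i\le1/\ell'$. Q.E.D.

The hypothesis on out-neighbourhoods holds when $\Gamma$ is rectangular. Indeed, rectangularity passes to $\Gamma$-formulae, so $\gamma_i(x,y)$, $\gamma_i(x',y)$ and $\gamma_i(x,y')$ imply $\gamma_i(x',y')$.

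## 5.2 THE FOUR CASES

**Theorem 5.2.1.** *The first applicable item gives the complexity of ∃GuaranteeNash$_2(\Gamma)$.*

1. *It is in* P *if $\Gamma$ is 0-valid, 1-valid or affine, or is near-unanimous and either Horn or dual Horn.*
2. *It is* NP*-complete if $\Gamma$ is Horn or dual Horn.*
3. *It is* PSPACE*-complete if $\Gamma$ is rectangular.*
4. *Otherwise it is* NEXP*-complete.*

*Proof.* Thresholds $(0,0)$ are always met, by Nash's theorem. If $\Gamma$ is 0-valid or 1-valid, a constant assignment satisfies every goal and the answer is always YES. We exclude these cases from now on.

*Affine languages.* The relation

$$Q(x,x')\iff\exists y\,\big(\gamma_1(x,y)\wedge\gamma_2(x',y)\big)$$

is affine, and $\ell$ is the least period of a periodic $Q$-walk. Given a walk of period $s2^r$ with $s$ odd, add its $s$ shifts by multiples of $2^r$, modulo 2. The result is a walk of period $2^r$. So $\ell$, if it exists, is a power of two, and it is at most $2^{|\Phi_1|}$. Repeated squaring of $Q$ and Gaussian elimination find it in polynomial time.

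Testing for a walkover amounts to testing inclusion between the projections of two affine sets. Lemmas 5.1.1 and 5.1.2 now give a polynomial-time algorithm.

*Horn languages.* The dual case is symmetric. Given a cycle, take the meet of each player's strategies on it. The resulting profile satisfies both goals. So a positive equilibrium exists just if $\gamma_1\wedge\gamma_2$ is satisfiable, and then some equilibrium pays $(1,1)$. This is decidable in polynomial time. A walkover can be guessed and checked by Horn satisfiability, so the problem is in NP.

Suppose $\Gamma$ also has a near-unanimity operation of arity $d$. By the Baker–Pixley theorem [25], a relation closed under that operation is the conjunction of its projections onto at most $d-1$ coordinates. Apply this to the projection of $\gamma_j$ onto $\Phi_i$. Player $i$ has a walkover just if some assignment to at most $d-1$ variables of $\Phi_i$ extends to a model of $\gamma_i$ but not to one of $\gamma_j$. This is decidable in polynomial time.

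Suppose instead that $\Gamma$ is not near-unanimous. It is then neither negative nor positive, so it defines all Horn relations by Lemma 3.1.1 and Fact 3.1.2. Given a CNF formula with clauses $C_1,\dots,C_s$, give Player One a variable $p_a$ for each literal $a$, and give Player Two variables $e,q_0,\dots,q_s$. Put

$$\gamma_1=e\wedge\bigwedge_a(\neg p_a\vee\neg p_{\neg a}),\qquad
\gamma_2=\neg e\wedge q_0\wedge\neg q_s\wedge\bigwedge_{h}\bigwedge_{a\in C_h}(q_{h-1}\wedge p_a\to q_h).$$

The goals are jointly unsatisfiable, and Player One has a walkover just if the CNF formula is satisfiable.

Both properties survive replacing the clauses by their definitions, with all new variables given to Player Two. The constants can be replaced in the same way using $\kappa$. Here $\kappa$ forces $(0,1)$, because a Horn language closed under complement would be 0-valid. Thresholds $(1,0)$ now give NP-hardness.

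In the remaining cases $\Gamma$ is not Horn, dual Horn or affine. It therefore defines equality and all 2CNF relations.

*Rectangular languages.* Walkovers and the length of a shortest cycle can be found in polynomial space. This gives membership in PSPACE.

By Lemma 3.1.3 and Fact 3.1.2, $\Gamma$ defines every relation. It is PSPACE-hard to decide whether a digraph on $\{0,1\}^n$ given by a circuit has a cycle. To see this, take the configuration graph of a polynomial-space machine with a step counter, and add arcs from the accepting configurations to the initial one.

Let Player One choose vertices $s,s'$ and values for the circuit's gates, and let Player Two choose a vertex $y$. He wins if the values certify an arc $(s,s')$ and $y=s'$. She wins if $y=s$. Out-neighbourhoods in this game are equal or disjoint, and its digraph has a cycle just if the given digraph does. By Lemma 5.1.2, this happens just if the thresholds $(2^{-n},2^{-n})$ can be met. All conjuncts are local, so Lemmas 3.2.1 and 3.2.2 complete the reduction.

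*Other languages.* There are $R\in\Gamma$ and tuples $a,e,e'$, with $e\wedge e'=0$, such that for Boolean $\alpha,\beta$,

$$a\oplus\alpha e\oplus\beta e'\in R\iff\neg\alpha\vee\neg\beta.$$

Thus every clause with at most two literals is a single $R$-constraint on literals and constants.

Take the game of Theorem 4.3.1. Give the owner of each variable $p$ a new variable $\bar p$, and add the local conjunct $p\ne\bar p$ to that player's goal. Rewrite each original clause as an $R$-constraint, using $\bar p$ for $\neg p$. A strategy with $p=\bar p$ always loses, so the positive equilibria are unchanged. Lemmas 3.2.1 and 3.2.2 give NEXP-hardness, and Fact 2.1.3 gives membership. Q.E.D.

# 6 THREE OR MORE PLAYERS

*When shall we three meet again?*

— Shakespeare, Macbeth

Conjunctions of literals and biconditionals are affine, so they are easy for two players. With three players they can force a support to be invariant under a permutation group. A payoff threshold then limits the size of the support, and membership in the resulting orbit supplies the constraints that the goals cannot express.

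## 6.1 A CANONICAL PROBLEM

**Fact 6.1.1** (van der Zander, Bläser and Liśkiewicz [24, Appendix D])**.** *The following problem is* succ-∃ℝ*-complete. Given circuits that list, by index, a system of equations of the forms $x=1/8$, $x+y=z$ and $xy=z$, decide whether it has a solution with all unknowns in $[-1/8,1/8]$.*

A *term* is an unknown or its reciprocal, and $\bar x$ denotes the reciprocal of the term $x$. An *additive system* consists of equations $x+y=z$ between terms. We always include the equations $o+o=\tau$ and $\bar o+\bar o=\tau$, which force $o=1$ in a positive solution.

**Lemma 6.1.2.** *There is a constant $C\geq1$ such that instances of Fact 6.1.1 can be converted in polynomial time into additive systems, listed by circuits, with the following property. A YES instance gives a system with a solution in $[1/C,C]$, and a NO instance gives a system with no positive solution.*

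*Proof.* For each unknown $x$, add $x^2+y^2=1/64$ with $y$ fresh, and split this into equations of the three permitted forms. Every real solution now lies in $[-1/8,1/8]$.

Substitute $X=x+1$ throughout. The three forms become

$$8X=9,\qquad X+Y=Z+1,\qquad (X+Y)^2+4=X^2+Y^2+2(X+Y+Z).$$

Introduce an unknown for each intermediate sum and square, building the integers from $o$. For positive $X$ and $S$, the equation $S=X^2$ is equivalent to

$$\frac1{X+1}+\frac1{S+X}=\frac1X.$$

So each equation is replaced by a constant number of additive ones. The new unknowns take values given by a fixed finite list of positive continuous functions of arguments in $[7/8,9/8]$. This gives $C$. Q.E.D.

Let $U=\{100,010,001\}$, and call the elements of $U^n$ *addresses*. Using ternary numbering, assign a distinct address to each term and three further addresses $e_1,e_2,e_3$ to each equation $e$. The other addresses are *spare*. Choose a polynomially bounded $n$ for which at most a fraction $1/(5C)$ of the addresses are not spare.

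Let $E$ consist of the following triples of addresses:

- $(x,x,\bar x)$ for each term $x$;
- $(e_1,e_1,\bar x)$, $(e_2,e_1,\bar y)$, $(e_3,e_2,e_1)$ and $(e_3,e_3,z)$ for each equation $e$ of the form $x+y=z$;
- $(a,a,o)$ for each spare address $a$.

A polynomial-size circuit decides membership in $E$. For $f:E\to\mathbb R_{\ge0}$, let $A(a)$ be the total weight of triples with first entry $a$, and $B(b)$ the total weight of triples with second entry $b$. Call $f$ a *flow* if $A$ and $B$ are everywhere positive and

$$A(a)B(h)=1\quad\text{whenever }f(a,b,h)>0.$$

**Lemma 6.1.3.** *If a flow exists, the additive system has a positive solution. If the system has a solution in $[1/C,C]$, there is an everywhere positive flow for which the averages of $A$, $1/A$ and $1/B$ over all addresses are less than $\sqrt2$.*

*Proof.* Each triple is the only one with its first entry, or the only one with its second entry. So a flow is positive on every triple. For a term $x$ we get $A(x)=B(x)$ and $B(x)B(\bar x)=1$. For an equation $e$, the first two triples give

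$$B(e_1)=A(e_1)+A(e_2)=B(x)+B(y),$$

and the last two give $B(e_1)=B(z)$. Thus $B$ is a solution.

Conversely, given a solution, put weight $x$ on $(x,x,\bar x)$ and weight 1 on each spare triple. Put weights $x$, $y$, $1/(2z)$, $1/(2z)$ on the four triples of an equation, in the order listed. This is a flow. The functions $A$, $1/A$ and $1/B$ equal 1 on spare addresses and never exceed $2C$. Their averages are at most $7/5<\sqrt2$. Q.E.D.

## 6.2 GAMES OF IMITATION

**Theorem 6.2.1.** *∃GuaranteeNash is* succ-∃ℝ*-hard for three-player Boolean games whose goals are conjunctions of local literals and local biconditionals $p\leftrightarrow q$.*

*Proof.* We use strings divided into *blocks* of three bits. Write $[s]$ for the first $n$ blocks of $s$.

*The game.* The relation $U$ is 1-in-3, which with constants defines every gate [21]. Express the circuit for $E$ by 1-in-3 constraints. Give each constraint its own block, link occurrences of the same variable by biconditionals, and impose constants by literals.

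We obtain a conjunction $\Psi$ of literals and biconditionals on $m_0$ blocks with the following property. For addresses $a,b,h$, we have $(a,b,h)\in E$ just if the string $(h,a,b)$ is the prefix of a model of $\Psi$ in $U^{m_0}$. Note that $\Psi$ does not itself assert that the blocks belong to $U$.

Put $m=6m_0$, and extend $\Psi$ by literals fixing $5m_0$ further blocks to 100. For a string $t$ of $m$ blocks, call its first three groups of $n$ blocks $h(t)=[t]$, $a(t)$ and $b(t)$.

Let $\pi$ shift the $m$ blocks cyclically. Let $\rho$ swap the last two blocks and rotate the three bits of the block before them. Both permute bit positions, and $[\rho s]=[s]$.

Player One chooses strings $w$ and $t$, Player Two chooses $y$, and Player Three chooses $z$. Each string has $m$ blocks. The goals are

$$\begin{aligned}
\gamma_1&=\Psi(t)\wedge(a(t)=[w])\wedge(y=\rho w)\wedge(z=t),\\
\gamma_2&=(z=\pi y)\wedge(b(t)=[\pi y]),\\
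\gamma_3&=(y=z)\wedge(w=z).
\end{aligned}$$

Equalities of strings are read bitwise, so every conjunct is local. All three thresholds are $3^{-2m}/2$.

In a profile, let $p,q,r$ be the distributions of $w,y,z$. The payoffs of the pure strategies $(w,t)$, $y$ and $z$ are, respectively,

$$q(\rho w)\,r(t),\qquad r(\pi y)\Pr\big[b(t)=[\pi y]\big],\qquad p(z)\,q(z).\tag{1}$$

The first expression applies when $\Psi(t)$ and $a(t)=[w]$ hold. Otherwise Player One earns 0.

*From a solution to an equilibrium.* Take the flow $f$ of Lemma 6.1.3. Let $\alpha,\alpha',\beta'$ be the averages of $A,1/A,1/B$. The average of $B$ is also $\alpha$.

Player One draws $(a,b,h)$ in proportion to $f$. He plays a model $t\in U^m$ of $\Psi$ encoding this triple, and a uniformly random $w\in U^m$ with $[w]=a$. The others play on $U^m$ with

$$q(y)=\frac1{3^m\alpha'A([y])},\qquad r(z)=\frac1{3^m\beta'B([z])}.$$

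Then $p(w)=A([w])/(3^m\alpha)$ on $U^m$, and $\Pr[b(t)=b]=B(b)/(3^n\alpha)$.

A strategy of Player One with non-zero payoff has $w,t\in U^m$. It therefore encodes a triple of $E$, for which $A(a)B(h)=1$. By (1), the only non-zero payoffs available to the three players are, respectively,

$$\frac1{3^{2m}\alpha'\beta'},\qquad\frac1{3^{m+n}\alpha\beta'},\qquad\frac1{3^{2m}\alpha\alpha'}.$$

Every strategy in use attains its owner's value, and each value exceeds the threshold. This is the required equilibrium.

*From an equilibrium to a solution.* Suppose an equilibrium meets the thresholds. Let $W,Y,Z$ be the supports of $p,q,r$. Since all payoffs are positive, (1) gives

$$Z\subseteq W\cap Y,\qquad\rho W\subseteq Y,\qquad\pi Y\subseteq Z.$$

Comparing cardinalities, $W=Y=Z$, and this set is invariant under $\pi$ and $\rho$. It also contains every $t$ that Player One uses. By the Cauchy–Schwarz inequality,

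$$|Z|\sqrt{u_3}=\sum_{z\in Z}\sqrt{p(z)q(z)}\le1,$$

so $|Z|\le\sqrt2\cdot3^m$.

Now $\rho^3$ swaps two adjacent blocks, and $\rho^4$ rotates a single block. So $\pi$ and $\rho$ generate all permutations of blocks and all rotations within individual blocks. Suppose some $t$ in use has exactly $s\ge1$ blocks outside $U$. Since $t$ satisfies $\Psi$, we have $s\le m/6$. Its orbit has size at least

$$\binom ms3^{m-s}\ge(m/s)^s\,3^{m-s}\ge2^s\,3^m,$$

which exceeds $|Z|$. Hence every $t$ in use belongs to $U^m$ and encodes a triple of $E$.

Because $[w]=a(t)$, the first block of every $w\in W$ belongs to $U$. Invariance now gives $W=Y=Z=U^m$.

Let $f$ be the distribution of Player One's triple, with marginals $A$ and $B$. Since $W=U^m$, the function $A$ is everywhere positive. For all $z\in U^m$, (1) gives

$$r(z)B([z])=u_2,\qquad p(z)q(z)=u_3.\tag{2}$$

In particular, $B$ is everywhere positive.

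Suppose Player One uses $(w,t)$ and $(w',t')$ with $[w]=[w']=a$. He could also play $(w,t')$ or $(w',t)$, so optimality forces $r(t)=r(t')$. By (2), all triples $(a,b,h)$ in use with this first entry have the same value of $B(h)$. Call it $B_a$.

Every $w\in U^m$ with $[w]=a$ is used with some $t$. Hence $q(\rho w)=u_1/r(t)=u_1B_a/u_2$, and by (2),

$$p(\rho w)=\frac{u_2u_3}{u_1B_a}.$$

There are $3^{m-n}$ such strings $w$, and $\rho$ permutes them. Summing gives

$$A(a)B_a=3^{m-n}\,u_2u_3/u_1.$$

The right side does not depend on $a$, so a scalar multiple of $f$ is a flow. Lemmas 6.1.3 and 6.1.2 complete the reduction. Q.E.D.

## 6.3 THE TWO CASES

**Theorem 6.3.1.** *Fix $k\ge3$. Then ∃GuaranteeNash$_k(\Gamma)$ is in* P *if $\Gamma$ is 0-valid, 1-valid, negative or positive. Otherwise it is* succ-∃ℝ*-complete.*

*Proof.* In the second case $\Gamma$ defines equality by Lemma 3.1.1, and hence also literals. Take the game of Theorem 6.2.1 and add $k-3$ players, each wanting a private variable to be true and each with threshold 1. Lemmas 3.2.1 and 3.2.2 give hardness, and Fact 2.1.3 gives membership.

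If $\Gamma$ is 0-valid or 1-valid, the answer is always YES. By duality, it remains to treat a negative language.

Identify an assignment with its set of true variables. The goal $\gamma_i$ requires a set $P_i$ of variables to be true, and imposes negative clauses of bounded width. The strategy $d_i=P_i\cap\Phi_i$ is weakly dominant. So a profile with supports $S_1,\dots,S_k$ is an equilibrium just if

$$\gamma_i(s)=\gamma_i(d_i,s_{-i})\quad\text{for all }i\text{ and all }s\in S_1\times\dots\times S_k.\tag{3}$$

This condition survives shrinking the supports. Applying Carathéodory's theorem to one player at a time, we can preserve the payoff vector while ensuring that every $|S_i|\le k+1$.

For each profile in $\prod_i(S_i\cup\{d_i\})$, and each goal that has a violated negative clause there, mark the variables of one such clause. The number of marked variables is bounded in terms of $k$ and $\Gamma$. Replace each $x\in S_i$ by the union of its marked variables and all the sets $P_j\cap\Phi_i$ that it contains. The same operation fixes $d_i$.

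This replacement preserves whether each $P_j$ is true. It creates no violation of a negative clause, and it preserves the marked violations. So it preserves (3) and the payoffs.

There are polynomially many choices of marked set, and a constant number of possible supports for each. Enumerate them and check (3). For given supports, meeting the thresholds is a system of polynomial inequalities in the strategy weights. The number of unknowns, the number of inequalities and their degrees are all bounded, so the system is decidable in polynomial time [20]. Q.E.D.

**Corollary 6.3.2.** *With arbitrary goals, ∃GuaranteeNash is* succ-∃ℝ*-complete for each fixed $k\ge3$, and also when the number of players is part of the input.*

# 7 CONCLUSION

Table 7.1 shows the classification on some familiar fragments. The difficulty of satisfying a goal is a poor guide to the difficulty of the game. For two players, 2CNF goals give the full complexity of NEXP, while 1-in-3 goals stay within PSPACE.

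| Conjuncts allowed in goals | Two players | Fixed $k\ge3$ |
|---|---|---|
| Literals and negative 2-clauses | P | P |
| Literals and biconditionals | P | succ-∃ℝ-complete |
| Literals and implications | P | succ-∃ℝ-complete |
| Horn clauses of width at most 3 | NP-complete | succ-∃ℝ-complete |
| 1-in-3 constraints | PSPACE-complete | succ-∃ℝ-complete |
| 2-clauses | NEXP-complete | succ-∃ℝ-complete |
| Arbitrary formulae | NEXP-complete [15] | succ-∃ℝ-complete |

Table 7.1: The complexity of ∃GuaranteeNash.

## 7.1 OPEN PROBLEMS OF COMPLEXITY

As in [15], the thresholds are part of the input. They are inverse polynomial in Theorem 4.3.1 and inverse exponential in Theorem 6.2.1, and we have not classified the problem for fixed thresholds. Our algorithm for negative and positive languages also needs a fixed number of players. Finally, the classification concerns conjunctions of constraints, and does not cover fragments such as DNF.
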